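\documentclass[aps,prc,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\pb}{{\bf p}}
\newcommand{\qb}{{\bf q}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\title{\Large\bf Jet quenching for hadron-tagged jets in $pA$ collisions\\
with a fluctuating and expanding fireball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the leading high-$p_T$ term of the radiative medium modification
factor $I_{pA}$ to all orders in opacity, for a boost-invariant quark-gluon
plasma fireball with arbitrary shape, fluctuations and transverse flow.
A dispersion sum rule shows that multiple rescatterings cancel in this term,
including the constant under the logarithm. What remains is a weighted flux of
entropy through the light cone of the hard vertex. This gives an optimal
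geometry-independent bound in terms of the underlying event multiplicity, and a
closed formula for the event-by-event average in the wounded nucleon model.
In this model $1-I_{pA}$ for 5.02 TeV $p$+Pb collisions tends to $2.2-2.4$
times its $pp$ value, and transverse free streaming reduces the effect by about
one half. The results are asymptotic in $p_T$. At the momenta of the existing
ALICE data power corrections may be substantial.
\end{abstract}

\maketitle

{\bf Introduction}.
Suppression of high-$p_T$ hadrons is one of the basic signals of the
quark-gluon plasma (QGP) in heavy ion collisions. It has now been seen also in
O+O collisions, both in single-hadron spectra \cite{CMS_OO,ALICE_OO} and in
back-to-back correlations \cite{STAR_OO,ALICE_IOO}. In $p$+Pb collisions the
searches for jet quenching have given no signal so far
\cite{ALICE_I,ATLAS_pPb,CMS_pPb}. There the multiplicity-selected spectra are
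distorted by hard-soft correlations \cite{FHS}. A cleaner probe \cite{Z_PRL} is
the dependence of the per-trigger away-side yield on the charged multiplicity
density of the underlying event (UE), $N\equiv dN_{ch}^{ue}/d\eta$. The ratio
of this yield to the one without final state interactions is denoted $I_{pA}$.

The factor $I_{pA}$ for hadron-tagged jets was computed numerically in
\cite{Z_IpA}, following a study of $I_{pp}$ \cite{Z_Ipp}, within the light-cone
path integral (LCPI) approach \cite{LCPI}. It was found to fall by about 8\%
between $N\sim10$ and $N\sim60$, with little sensitivity to the parameters of
the Monte-Carlo (MC) Glauber model. In \cite{Z_IpA} all events with a given $N$
are replaced by one uniform, azimuthally symmetric fireball without transverse
expansion. The error of this replacement was not determined, although a real
$pA$ fireball is lumpy and expands on the time scale on which the jet crosses
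it. Recent calculations of single-hadron suppression in small systems include
event-by-event geometry \cite{BFH}, again numerically and for a particular
model of the medium.

Several analytical results bear on this problem. At first order in opacity the
mean energy loss of a fast parton is proportional to $\ln E$ \cite{GLV,Z_2001}
and to the first time moment of the density \cite{GVW}. The same moment appears
in the higher-twist approach \cite{GW} and in the approximate scaling law of
\cite{SW}. Higher orders in opacity change the mean loss little in numerical
calculations \cite{GLV,Wicks}. Arnold \cite{Arnold} showed, for a uniform slab
and to leading logarithmic accuracy, that the multiple soft and single hard
contributions add up to the first order formula. Transverse expansion was
treated analytically for a special profile in \cite{GVWH}, and scaling of the
energy loss with multiplicity, area and path length was studied in \cite{AF}.

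In the present paper we dispense with the effective fireball. We show that in
the scheme defined below, for any opacity, geometry and transverse flow,
\beq
1-I_{pA}=\Delta_{pA}+o(1/p_T)\,,\qquad
\Delta_{pA}=\frac{\alpha_s A}{p_T}\left[c_0+c_1\ln\frac{p_T}{\Lambda}\right].
\label{eq:main}
\eeq
The coefficients $c_{0,1}$ contain only vacuum quantities. The medium enters
through two numbers, $A$ and $\Lambda$, which are moments of the entropy flux
through the light cone of the hard vertex. We then find the largest
$|\Delta_{pA}|$ possible at a given $N$, and perform the average over Glauber
events in closed form. To our knowledge, the exact cancellation of multiple
rescatterings behind (\ref{eq:main}), the flux representation and its
consequences have not been given before.\\

{\bf Theoretical framework}.
We consider back-to-back partons $i,j$ of energy $E$ at midrapidity, produced
with the cross section $\sigma_{ij}(E)$. As in \cite{Z_IpA}, we neglect the
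nuclear modification of the parton distributions. Let $F_i^{t}(E)$ and
$F_i^{a}(E)$ be the mean numbers of hadrons that parton $i$ yields in vacuum in
the trigger and associated windows. With $\tilde F$ the medium-modified
functions, the per-trigger yield is
\beq
Y=\frac{\sum_{ij}\int dE\,\sigma_{ij}\langle\tilde F_i^t\tilde F_j^a\rangle}
{\sum_{ij}\int dE\,\sigma_{ij}\langle\tilde F_i^t\rangle}\,,
\qquad I_{pA}=\frac{Y}{Y|_{\tilde F=F}}\,.
\label{eq:Y}
\eeq
Here $\langle\dots\rangle$ is the average over events with given $N$, over the
production point, and over the jet azimuth, which is uniform and independent of
the fireball. We denote by $p_T$ the lower edge of the trigger window. The
limit $p_T\to\infty$ is taken at fixed medium, with $\sigma_{ij}$ (up to
normalization) and $F_i$ regarded as fixed functions of $E/p_T$ on a finite
interval. The $F_i$ vanish below their windows and are assumed to be twice
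continuously differentiable.

We use the approximation of independent gluon emission \cite{BDMS},
\beq
\tilde F_i(E)=\Big\langle F_i\Big(E-E\sum_k x_k\Big)
+\sum_k F_g(x_kE)\Big\rangle_{\!x}\,,
\label{eq:poisson}
\eeq
where the gluon energy fractions $x_k$ form a Poisson ensemble with density
$dP_i/dx$ (assumed non-negative, as usual). The LCPI spectrum
\cite{LCPI,Z_2004}, in the momentum space form given by the time integral of
Eq.~(6) of \cite{CHG}, reads
\beq
\frac{dP_i}{dx}=\frac{\alpha_s}{\pi}P_i(x)\,\re G(x,M)\,,\qquad
G=\int_0^\infty d\tau\,(\hat v\bm\Psi_\epsilon,\bm\psi)\,,\qquad M=Ex(1-x)\,,
\label{eq:G}
\eeq
\beq
\partial_\tau\bm\psi=-\frac{i(p^2+\epsilon^2)}{2M}\bm\psi-\hat v\bm\psi
+\frac{i\pb}{2M}\,,\qquad \bm\psi|_{\tau=0}=0\,.
\label{eq:psi}
\eeq
Here $({\bf a},{\bf b})=\int d^2p\;{\bf a}\cdot{\bf b}/\pi$,
$\bm\Psi_\epsilon=\pb/(p^2+\epsilon^2)$, and
$\epsilon^2=m_g^2(1-x)+m_i^2x^2$ with constant quasiparticle masses. The
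splitting functions are $P_q=C_F[1+(1-x)^2]/x$ for $0<x<1$ and
$P_g=2C_A(1-x+x^2)^2/[x(1-x)]$ for $0<x<1/2$. For Debye-screened scattering
the collision operator is
\beq
\hat v\bm\psi(\pb)=\sum_{l=1}^3\beta_l\int\frac{d^2q\;n(\tau)}
{\pi[q^2+\mu^2(\tau)]^2}\,[\bm\psi(\pb)-\bm\psi(\pb-z_l\qb)]\,,
\label{eq:v}
\eeq
with $z_l=(1,1-x,x)$ and $\beta_1=\beta_2=1/2$. For quarks $\beta_3=-1/18$,
and for gluons $\beta_3=1/2$.

The collision rate in moving matter is proportional to the flux of scatterers
past the jet \cite{BMS,LRW}. We therefore write
\beq
n=\xi\,\chi(\tau)\,k\cdot s\,,\qquad \chi=\min(1,\tau^2/\tau_0^2)\,,
\label{eq:n}
\eeq
where $k=(1,{\bf e})$, ${\bf e}$ is the jet direction, and $s=(s^0,{\bf s})$ is
the boost-invariant entropy current. For Bjorken flow, $\chi$ reproduces the
linear rise of the density at $\tau<\tau_0$ used in \cite{Z_IpA}. The
dimensionless coefficient $\xi$ and the Debye mass $\mu$ may depend on the
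local state of the matter; an inert corona has $\xi=0$. We assume that at a
given $N$ one has $0\le\xi\le\xi_{max}$, that $\mu$ lies between two positive
limits, and that $\int n\,d\tau$ is bounded. The opacity need not be small.

Equations (\ref{eq:Y})--(\ref{eq:n}) define our scheme. It has fixed
$\alpha_s$ at the emission vertex, no kinematical cuts on the gluon, and no
collisional energy loss.\\

{\bf Calculation of $I_{pA}$ to all orders in opacity}.
For $\hat v=0$ the solution of (\ref{eq:psi}) is
\beq
\bm\phi_\epsilon=\lambda\pb\,h\big(\lambda(p^2+\epsilon^2)\big)\,,\qquad
h(y)=\int_0^1dt\,e^{-ty}\,,\qquad \lambda=\frac{i\tau}{2M}\,.
\label{eq:phi}
\eeq
We write $G=G_1+\delta G$, where $G_1=\int d\tau(\hat v\bm\Psi_0,\bm\phi_0)$ is
the massless first order term. We first prove the sum rule\footnote{It is
similar in spirit to Bell's sum rule for the Landau-Pomeranchuk-Migdal effect
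in electrodynamics \cite{Bell}.}
\beq
\int_0^\infty dM\;\re\delta G(x,M)=0\,,\qquad 0\le x\le1\,.
\label{eq:sumrule}
\eeq

Let $M\ne0$ be complex with $\im M\ge0$, so that $\re\lambda\ge0$. We measure
momenta in a fixed unit and define
\[
\|\bm\psi\|=\sup_{\pb}\frac{|\bm\psi(\pb)|}{(1+p)^{1/3}}\,,\qquad
B(y)=\min(y^{1/2},y^{4/3})\,.
\]
The letter $b$ stands for constants independent of $x$, $M$, $\tau$ and the
event.

For $\re y\ge0$ the functions $h$, $h'$, $h''$ are bounded in modulus by $1$
and, after an integration by parts, by $2/|y|$. Hence
\beq
|\bm\phi_\epsilon|\le b|\lambda|^{1/2},\qquad
|\partial_p\bm\phi_\epsilon|\le b|\lambda|\,,\qquad
|\partial_p^2\bm\phi_\epsilon|\le b|\lambda|^2p\,,\qquad
|\bm\phi_\epsilon-\bm\phi_0|\le
\frac{b|\lambda|^2p}{1+|\lambda|p^2}\le b|\lambda|^{3/2}.
\label{eq:est}
\eeq
The kernel of (\ref{eq:v}) is even in $\qb$, so $\hat v\bm\phi_\epsilon$
involves only second differences. By (\ref{eq:est}),
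\[
|2\bm\phi_\epsilon(\pb)-\bm\phi_\epsilon(\pb+\qb)-\bm\phi_\epsilon(\pb-\qb)|
\le b\min\{|\lambda|q,\,|\lambda|^2q^2(p+q)\}
\le b|\lambda|^{4/3}q^{4/3}(p+q)^{1/3}.
\]
The right side grows as $q^{5/3}$ and is integrable against the kernel.
Together with the first bound in (\ref{eq:est}) this gives
$\|\hat v\bm\phi_\epsilon\|\le b\,nB(|\lambda|)$. Also
$\|\hat v\bm\psi\|\le b\,n\|\bm\psi\|$ for any $\bm\psi$, because
$1+|\pb-\qb|\le(1+p)(1+q)$.

The difference $\bm\psi-\bm\phi_\epsilon$ obeys (\ref{eq:psi}) with the source
replaced by $-\hat v\bm\phi_\epsilon$. Free propagation multiplies a function
by a factor of modulus at most one. The opacity series is therefore majorized
by the series for $\exp(b\int n\,d\tau)$, and at all times
\beq
\|\bm\psi-\bm\phi_\epsilon\|\le b\int_0^\infty d\tau\,nB(|\lambda|)\,.
\label{eq:dpsi}
\eeq

The function $\bm\Psi_0$ is a two-dimensional Coulomb field, and Gauss's law
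gives
\beq
\hat v\bm\Psi_0=n\,\frac{\pb}{p^2}\sum_l\frac{\beta_lz_l^2}{p^2+z_l^2\mu^2}\,,
\qquad \bm\Psi_\epsilon=(1-\hat v_\epsilon)\bm\Psi_0\,.
\label{eq:gauss}
\eeq
Here $\hat v_\epsilon$ is the operator (\ref{eq:v}) with a single term,
$\beta=z=1$ and $n=\mu^2=\epsilon^2$. The first relation implies
$|(\hat v\bm\Psi_0,\bm\psi)|\le b\,n\|\bm\psi\|$. Since $\hat v$ and
$\hat v_\epsilon$ are symmetric and commute, the second gives
\[
\delta G=\int d\tau\,\Big(\hat v\bm\Psi_0,\;
(1-\hat v_\epsilon)(\bm\psi-\bm\phi_\epsilon)
-\hat v_\epsilon\bm\phi_\epsilon+(\bm\phi_\epsilon-\bm\phi_0)\Big).
\]
The three terms are bounded by (\ref{eq:dpsi}), by the second difference
estimate, and by (\ref{eq:est}), respectively. Thus
\beq
|\delta G(x,M)|\le b\int_0^\infty d\tau\,n\,B\big(\tau/2|M|\big)\,.
\label{eq:dG}
\eeq

We show in (\ref{eq:tau2}) below that $\langle\int\tau^2n\,d\tau\rangle$ is
finite. By the Schwarz inequality so is $\langle(\int\tau n\,d\tau)^2\rangle$.
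The integral of the right side of (\ref{eq:dG}) over $M>0$ is a constant times
$\int\tau n\,d\tau$. Moreover, $B(y)/y$ is at most one and vanishes for $y\to0$
and $y\to\infty$. Hence $|M\delta G|\to0$, uniformly in $\arg M$, both for
$|M|\to0$ and for $|M|\to\infty$.

Each term of the opacity series is analytic for $\im M>0$ and, by dominated
convergence, jointly continuous in $x$ and $M\neq0$ up to the real axis. The
series converges locally uniformly, so $\delta G$ has the same properties.
Closing the contour in the upper half-plane, we get
$\int_{-\infty}^{\infty}\delta G\,dM=0$. For real $M$, Eq.~(\ref{eq:psi}) gives
$\delta G(-M)=\delta G(M)^*$. This proves (\ref{eq:sumrule}).

We now turn to the yields. The term of (\ref{eq:poisson}) linear in $dP_i/dx$
is
\beq
F_i-\tilde F_i\simeq\frac{\alpha_s}{\pi}\int_0^1dx\,\Phi_i(x)\,\re G\,,\qquad
\Phi_i=\eta_iP_i(x)\big[F_i(E)-F_i((1-x)E)-F_g(xE)\big]\,,
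\label{eq:lin}
\eeq
with $\eta_q=1$ and $\eta_g=1/2$. For gluons we have used the symmetry
$x\leftrightarrow1-x$. The bracket cancels the poles of $P_i$, so $\Phi_i$ is
a Lipschitz function on $[0,1]$.

To evaluate the contribution of $\delta G$, we put $\omega=xE$ for $x<1/2$ and
$\omega=(1-x)E$ for $x>1/2$. Then $\omega/2\le M\le\omega$, and (\ref{eq:dG})
provides an integrable majorant. For $E\to\infty$,
\beq
E\int_0^1dx\,\Phi_i\,\re\delta G\;\to\;
\sum_{x=0,1}\Phi_i(x)\int_0^\infty d\omega\,\re\delta G(x,\omega)=0\,.
\label{eq:cancel}
\eeq
So multiple rescatterings and the quasiparticle masses drop out at order $1/E$,
however strongly they distort the gluon spectrum.

For $G_1$, Eq.~(\ref{eq:gauss}) and the substitution $u=p^2\tau/2M$ give
\beq
\re G_1=\frac{1}{2E}\int d\tau\,\tau n\int_0^\infty du\,\frac{1-\cos u}{u^2}
\sum_l\frac{\beta_lz_l^2}{x(1-x)+z_l^2\delta}\,,\qquad
\delta=\frac{\mu^2\tau}{2Eu}\,.
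\label{eq:G1}
\eeq
For a Lipschitz function $f$, subtracting its linear interpolation between the
endpoints, we find for $\delta\to0$
\beq
\int_0^1\frac{f\,dx}{x(1-x)+z_l^2\delta}=J[f]+[f(0)+f(1)]\ln\frac1\delta+o(1)\,,
\qquad
J[f]=\int_0^1dx\,\frac{f(x)-(1-x)f(0)-xf(1)}{x(1-x)}\,.
\label{eq:J}
\eeq
This holds if $f$ vanishes at any endpoint where $z_l=0$, as is the case for
$f=z_l^2\Phi_i$. The remainder is at most $b\ln(2+\delta)$ for all $\delta$, so
the limit can be taken under the integrals in (\ref{eq:G1}). We use
\[
\int_0^\infty du\,\frac{1-\cos u}{u^2}=\frac\pi2\,,\qquad
\int_0^\infty du\,\frac{1-\cos u}{u^2}\ln u=\frac\pi2(1-\gamma_E)\,,
\]
and put $f_i=\Phi_i\sum_l\beta_lz_l^2$. The result is
\beq
F_i-\tilde F_i=\frac{\alpha_s}{4E}\int d\tau\,\tau n
\left\{J[f_i]+[f_i(0)+f_i(1)]\left(\ln\frac{2E}{\mu^2\tau}+1-\gamma_E\right)
\right\}+o(1/E)\,.
\label{eq:dF}
\eeq
As a check, $f_q(0)=2C_FEF_q'$. For a uniform slab of length $L$ this term
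corresponds to the known logarithmic loss
$\Delta E\simeq\frac14\alpha_sC_FnL^2\ln(E/\mu^2L)$ \cite{GLV,Z_2001,Arnold}.

It remains to bound the terms omitted in (\ref{eq:lin}). The change of $F_i$
due to several emissions differs from the sum of the separate changes by at
most $E^2\max|F_i''|\sum_{k<l}x_kx_l$. The Poisson average of the last sum is
$\frac12(\int x\,dP_i)^2$, which is $O(\ln^2E/E^2)$ by (\ref{eq:dG}) and
(\ref{eq:G1}). The product of the modifications of the two jets in
(\ref{eq:Y}) is of the same order. All our majorants are bounded by a constant
times $1+\int\tau^2n\,d\tau$, so the estimates survive averaging over events.

The two jets have the same distribution of directions. Inserting (\ref{eq:dF})
in (\ref{eq:Y}), we therefore obtain (\ref{eq:main}) with
\beq
A=\Big\langle\int d\tau\,\tau n\Big\rangle\,,\qquad
A\ln\Lambda=\Big\langle\int d\tau\,\tau n\,
\ln\frac{e^{\gamma_E-1}\mu^2\tau}{2}\Big\rangle\,,
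\label{eq:A}
\eeq
\beq
c_m=\frac{\sum_{ij}\int dE\,\sigma_{ij}\,(U^t_{m,i}F^a_j+F^t_iU^a_{m,j})}
{\sum_{ij}\int dE\,\sigma_{ij}F^t_iF^a_j}
-\frac{\sum_{ij}\int dE\,\sigma_{ij}U^t_{m,i}}
{\sum_{ij}\int dE\,\sigma_{ij}F^t_i}\,,
\label{eq:c}
\eeq
\beq
U_{1,i}=\frac{p_T}{4E}[f_i(0)+f_i(1)]\,,\qquad
U_{0,i}=\frac{p_T}{4E}J[f_i]+U_{1,i}\ln\frac{E}{p_T}\,.
\label{eq:U}
\eeq
The superscript on $U$ indicates whether $F^t$ or $F^a$ is used in $\Phi_i$.
The energy and flavor biases of the trigger are contained in $c_{0,1}$, whose
signs depend on the windows. The surface bias is of higher order in $1/p_T$.\\

{\bf Averaging over the fireball geometry and flow}.
As the azimuth $\varphi$ varies, the jet trajectories sweep out the light cone
$r=\tau$, where $r$ is the transverse distance from the hard vertex. Let
$S_<(\tau)=\int_{r<\tau}d^2r\,\tau s^0$ be the entropy per unit rapidity inside
the cone. The second law,
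$\partial_\tau(\tau s^0)+\nabla\cdot(\tau{\bf s})\ge0$, gives
\beq
\frac{dS_<}{d\tau}\ge\tau^2\int d\varphi\,(s^0-{\bf e}\cdot{\bf s})
=\tau^2\int d\varphi\;k\cdot s\,,
\label{eq:flux}
\eeq
with equality for isentropic flow. Thus the combination $k\cdot s$ in the
collision rate (\ref{eq:n}) also determines the entropy
$dS=\tau^2\,k\cdot s\,d\tau\,d\varphi$ that crosses the cone. The total flux
cannot exceed the final entropy per unit rapidity, which is $CN$ with
$C\approx7.67$ \cite{MR}. In particular,
\beq
\Big\langle\int d\tau\,\tau^2n\Big\rangle\le\frac{\xi_{max}CN}{2\pi}\,,
\label{eq:tau2}
\eeq
as was used above. Equation (\ref{eq:A}) takes the form
\beq
A=\frac1{2\pi}\Big\langle\int dS\,\xi\,w(\tau)\Big\rangle
\le\frac{\xi_{max}CN}{2\pi\tau_0}\,,\qquad
w(\tau)=\min\left(\frac{\tau}{\tau_0^2},\frac1\tau\right).
\label{eq:Aflux}
\eeq
Each element of entropy contributes with a weight fixed by the time at which
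the cone overtakes it.

From now on we take $\xi$ and $\mu$ constant, unless stated otherwise. Then
\beq
\Delta_{pA}=\frac{\alpha_s\xi}{2\pi p_T}\Big\langle\int dS\,w(\tau)
\Big[K-c_1\ln\frac{\tau}{\tau_0}\Big]\Big\rangle\,,\qquad
K=c_0+c_1\Big(\ln\frac{2p_T}{\mu^2\tau_0}+1-\gamma_E\Big).
\label{eq:Dflux}
\eeq
At large $p_T$ we have $|K|\ge|c_1|$. With $y=\ln(\tau/\tau_0)$ the weight is
$w=e^{-|y|}/\tau_0$, and $e^{-|y|}(1+|y|)\le1$. Therefore
\beq
|\Delta_{pA}|\le\frac{\alpha_s\,\xi\,C\,|K|}{2\pi\tau_0\,p_T}\,N\,.
\label{eq:bound}
\eeq
This bound holds for any size, shape, fluctuations, transverse flow and
viscosity of the fireball, and for any colliding system. It is optimal, since
it is approached by a thin ring of radius $\tau_0$ around the vertex without
transverse flow.

The effect of flow is now a question of kinematics. Let $A_B$ be the value of
$A$ for Bjorken flow, for which an element at distance $r$ is crossed at
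$\tau=r$. Consider any isentropic transverse flow that starts at $\tau_0$ and
has speed at most $v<1$. Elements with $r<\tau_0$ are unaffected. For the
others $\tau\ge\tau_0$ and $|\tau-r|\le v\tau$. Hence, for every initial
profile,
\beq
1-v\le A/A_B\le1+v\,.
\label{eq:vbound}
\eeq

As a model of strong early expansion we take isotropic transverse free
streaming with the speed of light from $\tau=0$. Let $\theta$ be the angle
between the velocity of a stream and its initial direction to the vertex. The
crossing condition is $r^2-2r\tau\cos\theta+\tau^2=\tau^2$, so
\beq
\tau=r/\zeta\,,\qquad \zeta=\max(2\cos\theta,0)\,,\qquad
Z_m\equiv\int\frac{d\theta}{2\pi}\,\zeta^m
=\frac{\Gamma(m+1)}{2\,\Gamma^2(m/2+1)}\,.
\label{eq:zeta}
\eeq
For $\tau_0\to0$ this gives $A/A_B\to Z_1=2/\pi$, whatever the initial profile
and the position of the vertex.

The same factor holds for Gubser's solution of ideal conformal hydrodynamics
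\cite{Gubser}. Indeed, free streaming of the profile $(R^2+\rho^2)^{-2}$, with
$\rho$ the distance from the fireball center, gives
\[
\tau\,(s^0,s^\rho)\propto\int\frac{d\theta}{2\pi}
\frac{(1,\cos\theta)}{(X_0-X_1\cos\theta)^2}
=\frac{(X_0,X_1)}{(X_0^2-X_1^2)^{3/2}}\,,\qquad
X_0=R^2+\rho^2+\tau^2,\quad X_1=2\rho\tau\,.
\]
This is exactly the entropy current of \cite{Gubser}, with velocity $X_1/X_0$
and proper density proportional to $1/[\tau(X_0^2-X_1^2)]$.\\

{\bf Calculation of the fireball parameters in the Glauber model}.
Since (\ref{eq:Dflux}) is linear in the entropy, the event average requires
only the mean entropy profile around the hard vertex at given $N$. We find it
for the wounded nucleon model of \cite{Z_IpA}. Each wounded nucleon is a source
of shape $\exp(-\rho^2/\sigma^2)$ with an independent Gamma-distributed
strength. Two of the sources (the hard pair) belong to the nucleons that
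produce the jets. The other target nucleons are wounded with probability
$\exp(-\pi\rho^2/\sigma_{in})$, where $\sigma_{in}=55.44$ mb.

We make three simplifications. We neglect the variation of the nuclear
thickness across the proton. We omit the $NN$ hard core, which was found to be
unimportant in \cite{Z_IpA}. Finally, we let all the matter scatter. By
(\ref{eq:Aflux}), an inert corona of multiplicity $N_c$ would lower $A$ by at
most $\xi CN_c/2\pi\tau_0$.

For a parton density $\propto\exp(-\rho^2/a^2)$, the center of each nucleon of
the hard pair has this same distribution around the vertex. The positions of
all sources are independent of their strengths and of their number. Convolving
the Gaussians, we get
\beq
\Big\langle\frac{dS}{d^2r}\Big\rangle
=C\sum_{j=h,s}N_j\frac{e^{-r^2/d_j^2}}{\pi d_j^2}\,,\qquad
d_h^2=a^2+\sigma^2\,,\qquad d_s^2=d_h^2+\frac{\sigma_{in}}{\pi}\,.
\label{eq:profile}
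\eeq
Here $N_h$ is the mean multiplicity of the hard pair at given $N$, and
$N_s=N-N_h$.

With the parameters of \cite{Z_IpA}, the multiplicity of the hard pair has a
Gamma distribution $g_\kappa$ with shape $\kappa=2.2$ and mean
$\kappa N_0=12.5$. We have $yg_\kappa(y)=\kappa N_0\,g_{\kappa+1}(y)$, and
$g_{\kappa+1}$ is the convolution of $g_\kappa$ with $e^{-y/N_0}/N_0$.
Convolving this identity with the multiplicity distribution of the remaining
sources gives
\beq
N_h(N)=\frac{\kappa}{{\cal P}(N)}\int_0^NdN'\,e^{-(N-N')/N_0}\,{\cal P}(N')\,,
\label{eq:Nh}
\eeq
where ${\cal P}(N)$ is the UE multiplicity distribution in $pA$ jet events.
Thus $N_h$ is fixed by a measurable distribution, and no model of the nuclear
density is needed.

Next we define $W(d,\nu)$ as the mean of $w(\tau)(\tau/\tau_0)^\nu$ over a
Gaussian of width $d$ in (\ref{eq:profile}). For Bjorken flow we first replace
$w$ by $1/r$ everywhere, and then correct the region $r<\tau_0$ by expanding
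the exponential. Free streaming amounts to the substitution $d\to d/\zeta$ and
an average over $\theta$. With $t=\tau_0/d$ we obtain
\beq
W(d,\nu)=\frac1d\left[Z_{1-\nu}\,t^{-\nu}\,\Gamma\Big(\frac{1+\nu}2\Big)
-4\sum_{m=0}^\infty\frac{(-1)^mZ_{2m+2}\,t^{2m+1}}
{m!\,(2m+1+\nu)(2m+3+\nu)}\right],
\label{eq:W}
\eeq
where for Bjorken flow all $Z_m$ are replaced by $1$. Put $W_j=W(d_j,0)$ and
$L_j=\partial_\nu\ln W(d_j,\nu)|_{\nu=0}$. Then (\ref{eq:Dflux}) becomes
\beq
\Delta_{pA}(N)=\frac{\alpha_s\xi C}{2\pi p_T}
\sum_{j=h,s}N_jW_j\,(K-c_1L_j)\,.
\label{eq:final}
\eeq
For $pp$ collisions one sets $N_h=N$ and $N_s=0$. Equations
(\ref{eq:Nh})--(\ref{eq:final}) include all fluctuations of the number,
positions and strengths of the sources. For the leading term they replace both
the MC simulation and the effective fireball.

A temperature dependence of $\mu$ changes $\Lambda$ but not $A$. Let
$\overline\Delta$ denote the average of $\Delta$ over $N$. Unless $c_0=c_1=0$,
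we then have for any admissible $\mu(T)$
\beq
\lim_{p_T\to\infty}\frac{\Delta_{pA}(N)}{\overline\Delta_{pp}}
=\frac{N_h+(W_s/W_h)N_s}{12.5}\,.
\label{eq:ratio}
\eeq
This limit, which is approached logarithmically, does not depend on
$\alpha_s$, $\xi$, the fragmentation functions or the momentum windows.\\

{\bf Numerical results}.
All numbers below follow from the formulas above; a few terms of (\ref{eq:W})
suffice. As in \cite{Z_IpA}, we take $\tau_0=0.5$ fm and $\sigma=0.7$ or
$0.4$ fm. We use $a=0.7$ fm, which corresponds to a nucleon rms radius of
$0.86$ fm. The results are given in Table~I. Its last column is
(\ref{eq:ratio}) averaged over $N$, for the mean UE multiplicity $33.5$ of
5.02 TeV $p$+Pb collisions \cite{Z_IpA}.

\begin{table}[h]
\caption{The coefficients in (\ref{eq:final}) and the limiting ratio of the
$p$+Pb and $pp$ effects.}
\begin{tabular}{lcccccc}
\hline\hline
transverse flow & $\sigma$ (fm) & $W_h$ (fm$^{-1}$) & $W_s$ (fm$^{-1}$)
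& $L_h$ & $L_s$ & $\overline\Delta_{pA}/\overline\Delta_{pp}$\\
\hline
none           & 0.7 & 1.14 & 0.83 & 0.31 & 0.67 & 2.22\\
none           & 0.4 & 1.25 & 0.87 & 0.18 & 0.62 & 2.17\\
free streaming & 0.7 & 0.55 & 0.45 & 0.14 & 0.45 & 2.38\\
free streaming & 0.4 & 0.56 & 0.47 & 0.03 & 0.41 & 2.40\\
\hline\hline
\end{tabular}
\end{table}

Changing $\sigma$ from $0.7$ to $0.4$ fm changes $A$ by at most 9\% at any $N$.
This is an analytical counterpart of the stability observed in \cite{Z_IpA}.
Since $0\le N_h\le N$, the ratio (\ref{eq:ratio}) lies between $0.055N$ and
$0.080N$ in all four cases, for any distribution of the source strengths.

The table also allows us to test the idea of an effective fireball. A uniform
disc of radius $R>\tau_0$ centered on the vertex has
$W=2(R-2\tau_0/3)/R^2$. Take the disc with the same mean squared radius as the
$N$-averaged profile (\ref{eq:profile}). It gives $W=0.82$ and $0.88$ fm$^{-1}$
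for the two values of $\sigma$, against the exact values $0.95$ and $1.01$
fm$^{-1}$. So the flat shape lowers $A$ by $13-14$\%. Early transverse
expansion matters much more: free streaming multiplies $A$ by $0.45-0.54$. This
factor largely cancels in the ratio (\ref{eq:ratio}).

At fixed multiplicity, the small size of the $pA$ fireball does not weaken the
leading term. Without transverse flow $A$ reaches $42-62$\% of the absolute
maximum (\ref{eq:Aflux}). For comparison, a broader Gaussian with $d=2.6$ fm,
roughly the size of a light ion, has $W=0.58$ fm$^{-1}$ without flow and $0.34$
fm$^{-1}$ with free streaming. At equal $N$, $\xi$ and $\tau_0$, and for the
same type of flow, $A$ in $p$+Pb collisions exceeds $A$ for this broader system
by at least 30\%.

Finally we estimate the range of applicability. For an ideal three-flavor QGP
at rest $n\approx48\alpha_s^2T^3$ \cite{Arnold} and $s\approx21T^3$, so that
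$\xi\approx2.3\alpha_s^2$. For $\alpha_s=0.3$ the bound (\ref{eq:Aflux}) is
$A\lesssim0.10N$ GeV. At $N=60$ the Glauber values are $A\approx2.5-3.7$ GeV
without flow and about half of this with free streaming. One expects
(\ref{eq:main}) to be accurate when $A$ is small compared with the energy scale
on which $\sigma_{ij}$ and $F_i$ vary. At high $N$ this is not so for the ALICE
trigger window $8<p_T^t<15$ GeV \cite{ALICE_I}. Indeed, (\ref{eq:ratio})
implies a change of at least $2.5\,|\overline\Delta_{pp}|$ between $N=10$ and
$N=60$. The calculation of \cite{Z_IpA} for that window, which also includes a
running coupling and collisional loss, gives a change of about 8\% for a $pp$
effect of 6\%. Our formulas should therefore be tested with harder triggers.\\

{\bf Summary}.
We have obtained the leading high-$p_T$ term of $I_{pA}$ for hadron-tagged jets
without introducing an effective fireball. Owing to the sum rule
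(\ref{eq:sumrule}), the result (\ref{eq:main}) holds to all orders in opacity,
including the constant under the logarithm. The medium enters only through the
entropy flux across the light cone of the hard vertex. This leads to the
optimal bound (\ref{eq:bound}), valid for any geometry and transverse flow, and
to the closed event-by-event formula (\ref{eq:final}) for the wounded nucleon
model. In this model the limiting $p$+Pb effect is $2.2-2.4$ times the $pp$
one, and early free streaming halves both.

These results concern radiative energy loss with a fixed coupling at the
emission vertex. Collisional loss and kinematical cuts on soft gluons, which we
have omitted, also contribute at order $1/p_T$. We have not calculated the
power corrections needed at the momenta of the present ALICE data, and so we do
not decide whether those data show jet quenching.

\end{document}
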